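\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\mon}{\mathit{mon}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\DISJ}{\mathrm{DISJ}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Log-Rank Bound with Prior Entanglement by a Ratio of Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhrman and de Wolf proved that an exact quantum protocol for a Boolean
function $f$ must send at least $(\log\rank(f))/2$ qubits, however many
EPR-pairs the parties share. We give a proof that follows the given
protocol once, from start to finish. Arrange its states on all inputs in one
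block matrix, and erase the blocks of the 0-inputs to get a second matrix.
The rank of the second divided by the rank of the first starts at $\rank(f)$,
ends at most~1, and drops by at most a factor of 4 per qubit.
The proof needs no clean protocols, uncomputation, decomposition lemma or
tensor powers.
\end{abstract}

\section{Introduction and Statement of Results}

In Yao's model of communication complexity~\cite{yao79}, Alice holds $x\in X$,
Bob holds $y\in Y$, and they exchange messages to determine a bit $f(x,y)$.
Only the messages are charged for. A basic lower bound on the cost of a
deterministic protocol is $\log\rank(f)$, where $\rank(f)$ is the rank of the
matrix of values of~$f$~\cite{ms}.

In the quantum model~\cite{yao93} the messages consist of qubits, and the
parties may also be given an entangled state for free. Let $Q^*(f)$ be the
number of qubits they then need in order to compute $f$ without error, and
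$C^*(f)$ the number of classical bits. The main theorem of Buhrman and
de Wolf~\cite[Theorem~2]{bw} says that the rank bound survives in this model:
\begin{equation}\label{eqmain}
Q^*(f)\geq\frac{\log\rank(f)}{2}.
\end{equation}
The difficulty is that the shared state may be arbitrarily large, so its
dimension must not appear in the bound. The purpose of this paper is to
give a simpler proof of~(\ref{eqmain}).

\subsection{Earlier proofs}

The proof in~\cite{bw} has four stages. It decomposes the final state of a
protocol without entanglement, following Yao and Kremer~\cite{yao93,kremer}.
From this it derives a rank bound for {\em clean} protocols, which restore
their workspace. It then builds a clean protocol for the AND of $m$ instances
of $f$, running the given protocol forwards and backwards on each instance so
that the EPR-pairs can be reused. Finally it lets $m\rightarrow\infty$.

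A shorter route goes through Schmidt rank. As pointed out in~\cite{bw,mw},
a result equivalent to~(\ref{eqmain}) follows from Section~6.4.2 of Nielsen's
thesis~\cite{nielsen}; see~\cite{dynamics} for the case without entanglement.
The shortest earlier argument we know combines two lemmas of van Dam and
Hayden~\cite{vdh}: their transition lemma, which builds on~\cite{cdnt,astvw},
and their R\'enyi entropy bound at order~0.
One runs the protocol on a superposition of all inputs, flips the phase
according to the output, and runs the protocol backwards to recover the
shared state. This new protocol costs twice as much, and it multiplies the
Schmidt rank by the rank of the matrix $((-1)^{f(x,y)})$. Since a qubit at most
doubles Schmidt rank, the bound follows for that matrix. (Projecting on output~1
instead of flipping the phase gives it for $f$ itself.)
The related bounds in~\cite{mw,harrow} also go through clean protocols.

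\subsection{A proof without uncomputation}

Both of these arguments first build a second protocol that gives the
entanglement back, and then analyze that protocol. We show that this stage can
be left out. We keep track of two matrices during the original protocol, and
exactness says that at the end one of them is the other with some columns erased.

The way we handle ranks is inherited from the Schmidt rank route. Our matrices
are the coefficient matrices of two superpositions over inputs, and the fact
that a qubit changes their ranks by at most a factor of 2 is the order-0 case
of weak subadditivity in~\cite{vdh} (we prove it in one line).
Progress measures are familiar from the adversary method~\cite{ambainis}, and
entanglement spread~\cite{harrow} also charges each qubit to two
quantities at once. What we have not seen before is the comparison of the two
ranks at the end of a single forward run, which replaces the construction of
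a clean protocol. The contribution lies in the proof, not in the bounds:
\begin{itemize}
\item We prove (\ref{eqmain}) for any number of rounds and any shared state on
finitely many qubits, using only elementary properties of matrix rank.
\item The same progress measure gives $C^*(f)\geq\log\rank(f)$, which is derived
in~\cite{bw} from~(\ref{eqmain}) and superdense coding.
\end{itemize}

\section{Preliminaries}

Let $X,Y$ be finite and $f:X\times Y\rightarrow\bits$. We write $M_f$ for the
matrix with entries $f(x,y)$ and $\rank(f)$ for its rank, which is the same over
the reals and the complex numbers. Logarithms are binary. Recall that
$\rank(A\otimes B)=\rank(A)\rank(B)$.

A {\em protocol} acts on finitely many qubits, each held by Alice or by Bob.
It starts in a pure state that does not depend on the input, for instance some
EPR-pairs together with workspace qubits set to~0. In each step Alice applies a
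unitary $U(x)$ to her qubits, or Bob applies a unitary $V(y)$ to his, or one
party sends a qubit to the other. As in~\cite{bw}, the schedule of messages does
not depend on the input. The protocol is {\em exact} if on every input $(x,y)$,
measuring a designated output qubit at the end gives $f(x,y)$ with certainty.
$Q^*(f)$ is the least number of qubits sent by an exact protocol.

We only require one party to hold the output. In~\cite{bw} the output is put on
the channel and is charged for, so a protocol of cost $\ell\geq1$ there sends at
most $\ell-1$ qubits in our sense. Our lower bounds therefore hold in that model
as well, with an extra $+1$.

We write a state $\sum_{a,b}\Psi(a,b)\ket{a}\ket{b}$ as the matrix $\Psi$ of its
amplitudes. Rows are indexed by the basis states $a$ of the qubits that Alice
currently holds, and columns by the basis states $b$ of Bob's.
Alice's unitary $U$ maps $\Psi$ to $U\Psi$, and Bob's unitary $V$ maps it to
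$\Psi V^{\top}$.

\section{The Log-Rank Bound}\label{secmain}

\begin{theorem}\label{thmain}
If an exact protocol for $f$ sends $q$ qubits, then $\rank(f)\leq 4^q$.
Hence $\displaystyle Q^*(f)\geq\frac{\log\rank(f)}{2}$.
\end{theorem}

\begin{proof}
At any moment of the protocol, let $\Psi_{xy}$ be its state on input $(x,y)$.
Form the block matrices
$$
S=\big[\,\Psi_{xy}\,\big]_{x\in X,\,y\in Y}
\qquad\mbox{and}\qquad
T=\big[\,f(x,y)\Psi_{xy}\,\big]_{x\in X,\,y\in Y},
$$
with rows indexed by $(x,a)$ and columns by $(y,b)$.
Since $S\neq0$, we can define $\rho=\rank(T)/\rank(S)$.

{\bf At the start, $\rho=\rank(f)$.}
All the $\Psi_{xy}$ equal the same matrix $\Psi$. Thus $T=M_f\otimes\Psi$ and
$S=J\otimes\Psi$, where $J$ is the all-1 matrix, which has rank~1.

{\bf A local unitary does not change $\rho$.}
Alice's step multiplies $S$ and $T$ on the left by the invertible block-diagonal
matrix with blocks $U(x)$. Bob's step multiplies them on the right by the one
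with blocks $V(y)^{\top}$.

{\bf Sending a qubit divides $\rho$ by at most 4.}
Split the rows of $S$ into two halves $S_0,S_1$ according to the value of the
qubit that Alice is about to send. Sending it moves this bit from the row index
to the column index, so up to the order of rows and columns, $S$ changes
$$
\mbox{from}\quad\begin{pmatrix}S_0\\ S_1\end{pmatrix}
\quad\mbox{to}\quad\begin{pmatrix}S_0&S_1\end{pmatrix}.
$$
If Bob sends, the change goes the other way. Both matrices have rank between
$r=\max(\rank(S_0),\rank(S_1))$ and $2r$, so the rank changes by at most a factor
of 2 in either direction. The same holds for $T$.

{\bf At the end, $\rho\leq1$.}
Say Bob holds the output qubit (otherwise exchange rows and columns).
By exactness, $\Psi_{xy}(a,b)\neq0$ implies that the output bit of $b$ equals
$f(x,y)$. So $T$ is obtained from $S$ by setting to zero the columns whose output
bit is~0, and this cannot increase the rank.

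Together these give $\rank(f)/4^q\leq1$.
\end{proof}

Both factors of 2 are needed. Consider the equality function $\EQ$ on 2-bit
inputs, where Alice uses one EPR-pair and one qubit to send $x$ by superdense
coding~\cite{dense}. That qubit raises $\rank(S)$ from 2 to 4 and lowers
$\rank(T)$ from 8 to 4.

A classical bit can only have the first of these effects.
By deferring measurements, we may model sending a classical bit as the map
$\ket{z}\mapsto\ket{z}\ket{z}$, $z\in\bits$, applied to one of the sender's
qubits. The new qubit belongs to the receiver, and from then on both copies are
used only as controls. $C^*(f)$ is the least number of bits sent by an exact
protocol that sends no qubits.

\begin{theorem}\label{thbits}
If an exact protocol for $f$ sends $q$ qubits and $c$ classical bits, then
$\rank(f)\leq2^{2q+c}$. In particular, $C^*(f)\geq\log\rank(f)$.
\end{theorem}

\begin{proof}
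We add one case to the previous proof. A classical bit from Alice changes $S$
$$
\mbox{from}\quad\begin{pmatrix}S_0\\ S_1\end{pmatrix}
\quad\mbox{to}\quad\begin{pmatrix}S_0&0\\0&S_1\end{pmatrix}.
$$
The new rank is $\rank(S_0)+\rank(S_1)$, which is at least the old rank and at
most twice the old rank. The same holds for $T$, and for a bit from Bob after
transposing. So a classical bit divides $\rho$ by at most~2.
\end{proof}

\section{Lower Bounds via Polynomials}

The applications in~\cite{bw} combine the log-rank bound with a formula for the
rank. For completeness we include a short proof of that formula. This proof is
not new: it is the standard M\"obius factorization, as used by Lov\'asz and
Saks~\cite{ls}. For $g:\bits^n\rightarrow\bits$, let $\mon(g)$ be the number of
nonzero coefficients of the multilinear polynomial that represents~$g$, and let
$x\wedge y$ denote bitwise AND.

\begin{lemma}
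If $f(x,y)=g(x\wedge y)$, then $\rank(f)=\mon(g)$.
\end{lemma}

\begin{proof}
Write $g(z)=\sum_{w\in\bits^n}\alpha_w\prod_{i:w_i=1}z_i$ and put
$Z(x,w)=\prod_{i:w_i=1}x_i$. Then $M_f=ZDZ^{\top}$, where $D$ is diagonal with
entries $\alpha_w$. If strings are ordered by Hamming weight, then $Z$ is
triangular with 1s on the diagonal. Hence $\rank(f)=\rank(D)=\mon(g)$.
\end{proof}

\begin{corollary}
If $f(x,y)=g(x\wedge y)$, then $Q^*(f)\geq(\log\mon(g))/2$ and
$C^*(f)\geq\log\mon(g)$.
\end{corollary}

For the disjointness function $\DISJ$ on $n$ bits we have
$g(z)=\prod_{i=1}^n(1-z_i)$, which has $2^n$ monomials. The matrix of $\EQ$ is the
identity, so it has rank $2^n$ too. Since Alice can send all of $x$, with or
without superdense coding, both bounds are attained:

\begin{corollary}
On $n$-bit inputs, $Q^*(\EQ)=Q^*(\DISJ)=\lceil n/2\rceil$ and
$C^*(\EQ)=C^*(\DISJ)=n$.
\end{corollary}

\section{Open Problems}

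The proof in Section~\ref{secmain} suggests two questions.
First, the ratio $\rho$ only makes sense if the shared state has finite Schmidt
rank, as it does in the model of~\cite{bw}. Does~(\ref{eqmain}) remain true for
shared states of infinite Schmidt rank?

Second, exactness is used only in the last of the four observations.
Klauck and de Wolf~\cite{kw} asked whether a one-sided version of approximate
rank lower bounds one-sided-error protocols with prior entanglement.
Is there a robust version of $\rho$ that gives such a bound?

\end{document}
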